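# Coordinated Motion Planning Among Obstacles: The Makespan Is Hard to Approximate Within a Polynomial Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the duration of a parallel, collision-free motion plan can be approximated among obstacles. For a grid rectangle without obstacles, Demaine, Fekete, Keldenich, Meijer, and Scheffer (2018) gave constant-factor approximations, both for labeled and for colored robots. For general undirected domains, previous hardness results exclude only small constant factors.

We prove hardness within polynomial factors. For red and blue robots in a polyomino with $n$ cells, it is NP-hard to distinguish constant makespan from makespan above $n^{1/34}$, even if start and target differ in only two adjacent cells. The same gap holds for well-separated unit disks of two colors in a polygon with holes.

For labeled robots that move by parallel swaps, a problem known as routing via matchings or parallel token swapping, it is NP-hard to distinguish constant makespan from makespan above $n^{1/67}$. This holds on subgraphs of the two-layer grid with maximum degree three.

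## 1 Introduction

A swarm of robots is only as fast as the plan that coordinates it. Finding a fastest plan is NP-hard in almost every model, so the central algorithmic question is how close to the optimum one can get in polynomial time.

Demaine et al. [1] answered this up to a constant for open space. In a grid rectangle, robots that are within distance $d$ of their targets can be delivered in $\mathcal O(d)$ steps. This yields constant-factor approximations for labeled robots, for robots from several color classes, and for well-separated disks.

Warehouses, buildings and quantum processors, however, have obstacles and missing links. There, distance is no longer a good estimate of the makespan, but a better lower bound might still give a constant or logarithmic approximation. We show that for two basic versions of the problem, no efficiently computable bound can do so unless P = NP.

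### 1.1 Our Results

- In the grid model of [1] with obstacles and **two color classes**, it is NP-hard to distinguish makespan $\mathcal O(1)$ from makespan above $n^{1/34}$; see Theorem 1. One color is solvable in polynomial time [5]. Without obstacles, any number of colors admits a constant factor [1].
- For **labeled robots moving by parallel swaps**, it is NP-hard to distinguish makespan $\mathcal O(1)$ from makespan above $n^{1/67}$; see Theorem 5. To our knowledge, this is the first super-constant hardness of approximation for routing via matchings.
- The first result extends to **continuous motion** of unit disks, under the separation that gives a constant factor in the obstacle-free plane; see Theorem 6.

All our instances are feasible, and each robot is within constant distance of a suitable target. Thus even recognizing instances with constant stretch is NP-hard. We do not settle the case of labeled robots that may rotate along arbitrarily long cycles; see Section 9.

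### 1.2 Related Work

Yu [2] extended the constant stretch of [1] to solid grids of higher dimension. Fekete et al. [3] bounded the stretch in simple polyominoes by shape parameters, and McManamon and Yu [4] studied the worst-case makespan of several graph classes. For unlabeled robots, Yu and LaValle [5] computed optimal schedules by network flow.

On the negative side, minimizing the makespan is NP-hard on solid grids [1], grids with holes [6] and trees [7]. Ma et al. [8] excluded factors below $4/3$, already for two classes of packages; see also Tan and Grastien [9]. We know of no earlier super-constant bound for undirected graphs in the models considered here.

Routing via matchings goes back to Alon, Chung, and Graham [10]. Deciding whether three rounds suffice is NP-complete [11, 12], which again excludes factors below $4/3$. The problem is also NP-hard on trees [13]. Motivated by qubit routing, Bansal et al. [14] gave approximation algorithms for cycles, subdivided stars and grids. The sequential version has a 4-approximation on every graph [15], in sharp contrast to Theorem 5.

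Our reductions pass through a lattice problem. Dinur [16] proved almost-polynomial hardness for closest vectors in the maximum norm, and our use of Hadamard matrices follows her work. The encoding of assignments by power sums of polynomial values comes from OpenAI's proof of polynomial-factor hardness for the closest vector problem [17], which we cite from memory. We claim no novelty for that encoding or for polynomial lattice hardness as such. We need a version with bounded solutions and sparse equations, and we prove it in full.

Expressing linear equations by two commodities goes back to Itai [18]. That the net flux of a shift obstructs local swap circuits is known from quantum cellular automata [19]. Our contribution is to show that makespan minimization contains the lattice problem, with the gap preserved up to a polynomial.

## 2 Preliminaries

In the *grid setting* of [1], the domain is a polyomino with $n$ cells, whose holes are the obstacles. In one *step*, each robot stays or moves to an adjacent cell. No two robots may end in the same cell, and no two may exchange their cells. In particular, the robots on a fully occupied cycle of cells may *rotate* by one position.

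An *image* prescribes the color of the robot in each cell. A *schedule* transforms a start image into a target image, and its *makespan* is its number of steps. We write OPT for the minimum makespan.

In the *swap setting*, each vertex of a connected $n$-vertex graph holds one labeled robot, and a permutation $\pi$ gives the targets. In one *round*, we choose a matching and exchange the robots along its edges. Here OPT is the minimum number of rounds.

In the *continuous setting*, the robots are disks of radius 1. They move at speed at most 1 inside a polygon, with disjoint interiors.

We use two known facts.

- **(F1)** The robots of a fully occupied $5\times5$ square can be permuted arbitrarily, inside the square, in $\mathcal O(1)$ steps [1, Lemma 2].
- **(F2)** If every node of a directed multigraph has equal in- and out-degree, at most $k$, then its arcs split into $k$ families of node-disjoint directed cycles. This is König's edge-coloring theorem, applied after padding with loops.

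All reductions start from a 3-CNF formula $\varphi$ with $s\ge2$ literal occurrences and a gap parameter $g\ge2$. The notation $\tilde{\mathcal O}$ hides factors $(s\log g)^{\mathcal O(1)}$.

## 3 Colored Grid Reconfiguration

**Theorem 1.** *There is a constant $M_0$ such that, for red and blue robots filling a polyomino with $n$ cells, it is NP-hard to distinguish $\mathrm{OPT}\le M_0$ from $\mathrm{OPT}>n^{1/34}$. This holds for feasible instances whose start and target images differ in just two adjacent cells.*

The idea is that a long single-lane corridor stores an integer. Its robots cannot pass each other, so a short schedule can only shift them. If their colors are periodic, a shift by whole periods leaves the image unchanged, yet it carries robots from one end to the other. Conservation of each color then imposes linear equations on the shifts.

### 3.1 Outline of the Reduction

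- **Step 1: Turn $\varphi$ into linear equations with a gap in the size of their integer solutions.**
- **Step 2: Turn the equations into a planar circulation of two coupled commodities.**
- **Step 3: Realize this circulation by rooms and corridors.**

The first two steps are summarized by the following statements.

**Lemma 2.** *In time polynomial in $s$ and $g$, we can compute a matrix $A$ with entries in $\{-1,0,1\}$, at most five nonzero entries per row, and $\tilde{\mathcal O}(g^{16})$ rows and columns, such that:*

*(a) if $\varphi$ is satisfiable, then $Ax=0$ has an integer solution with $x_1=1$ and $\|x\|_\infty\le1$;*

*(b) if $Ax=0$ has an integer solution with $x_1=1$ and $\|x\|_\infty\le g$, then $\varphi$ is satisfiable.*

**Definition 3.** A *typed network* is a subgraph $\Gamma$ of the planar integer grid with oriented edges. Each edge $e$ has a type $u_e$, which is *red* $(1,0)$, *blue* $(0,1)$ or *mixed* $(1,1)$. One blue edge $e_0$ is distinguished; it lies on a cycle, and $\Gamma-e_0$ is connected. A *solution* consists of integers $y_e$ with $y_{e_0}=1$ and

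$$\sum_{e\text{ leaving }v}y_eu_e=\sum_{e\text{ entering }v}y_eu_e\qquad\text{for every node }v. \tag{1}$$

The *size* of the solution is $\max_e|y_e|$.

**Lemma 4.** *In time polynomial in $s$ and $g$, we can compute a typed network with $\tilde{\mathcal O}(g^{32})$ nodes. If $\varphi$ is satisfiable, it has a solution of size at most $2$. Otherwise, it has no solution of size at most $g$.*

All three steps are proved in Section 6.

## 4 Labeled Permutation by Swaps

**Theorem 5.** *There is a constant $M_1$ such that, in the swap setting, it is NP-hard to distinguish $\mathrm{OPT}\le M_1$ from $\mathrm{OPT}>n^{1/67}$. This holds on connected subgraphs of the grid $\mathbb Z^2\times\{0,1\}$ with maximum degree three, with every robot at distance $\mathcal O(1)$ from its target.*

Labels seem to remove the freedom exploited in Theorem 1, but another integer takes its place. Swaps create no net traffic on any edge, so they cannot quickly shift the robots on a single long ring. They can quickly shift two neighboring rings in opposite directions. A tube of rings therefore passes an integer amount of rotation from one end to the other, and two kinds of rings play the role of the two colors. Section 7 gives the details.

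## 5 Continuous Motion

Without obstacles, colored unit disks with separation 4 admit a constant-factor approximation [1]. This guarantee does not survive obstacles either.

**Theorem 6.** *For $n$ red and blue unit disks in a rectilinear polygon with holes, it is NP-hard to distinguish makespan at most $4M_0$ from makespan above $n^{1/34}$. This holds for feasible instances in which any two start positions, and any two target positions, are at distance at least $4$.*

The proof is in Section 8.

## 6 Details for Colored Grid Reconfiguration

### 6.1 Details on Step 1: Small Integer Solutions

Let $K=g^2$. Let $J$ be a power of two with $5sK^2<J\le10sK^2$, and let $q$ be the smallest power of two above $20s^3K^2$. Then $q>2sJ$, and both $J$ and $q$ are $\tilde{\mathcal O}(g^4)$.

We work in the field $\mathbb F=\mathbb F_q$ of characteristic two, with $0^0=1$. Give the variables $z_i$ of $\varphi$ distinct elements $a_i\in\mathbb F$. If a literal occurrence $\tau$ is true exactly when $z_i=b$, put $a_\tau=a_i$ and $b_\tau=b\in\{0,1\}$.

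A *table* assigns a subset of $\mathbb F$ to every point $p\in\mathbb F$. We use a main table $S_0$ and one table $S_\tau$ per literal occurrence, subject to three conditions.

- **(T1)** For every $p$, the size of $S_0(p)$ is odd.
- **(T2)** For every $p$ and every clause $C$, the set $S_0(p)$ is the symmetric difference of the sets $S_\tau(p)$ with $\tau\in C$.
- **(T3)** For every $\tau$ and $0\le j\le2J$, there is a polynomial $\nu_{\tau,j}\in\mathbb F[X]$ of degree at most $sj$, divisible by $(X+a_\tau)^j$, such that
$$\nu_{\tau,j}(p)=\sum_{w\in S_\tau(p)}(w+b_\tau)^j\qquad\text{for all }p\in\mathbb F.$$

**Lemma 7.** *If $\varphi$ is satisfiable, there are such tables in which all sets have size at most $1$. If there are such tables in which all sets have size at most $K$, then $\varphi$ is satisfiable.*

*Proof.* Given a satisfying assignment, interpolate a polynomial $Q$ of degree at most $s$ such that $Q(a_i)$ is the value of $z_i$. Choose one true literal in each clause. For the main table and the chosen literals, use the sets $\{Q(p)\}$, and leave all other tables empty. Then (T1) and (T2) hold. Condition (T3) holds with $\nu_{\tau,j}=(Q+b_\tau)^j$ for chosen literals and $\nu_{\tau,j}=0$ for the others.

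Conversely, suppose all sets have size at most $K$. Let $\operatorname{wdeg}$ be the degree on $\mathbb F[X,Y]$ in which $X$ has weight 1 and $Y$ has weight $s$. On polynomials of degree at most $2J$ in $Y$, let $\Lambda_\tau$ be the $\mathbb F[X]$-linear map that sends $(Y+b_\tau)^j$ to $\nu_{\tau,j}$. Expanding $F$ in powers of $Y+b_\tau$, we obtain from (T3):

1. $\Lambda_\tau(F)(p)=\sum_{w\in S_\tau(p)}F(p,w)$ for all $p$.
2. $\deg\Lambda_\tau(F)\le\operatorname{wdeg}F$.
3. If $(Y+b_\tau)^J$ divides $F$, then $(X+a_\tau)^J$ divides $\Lambda_\tau(F)$.

Consider two contradictory occurrences $\tau,\tau'$, with $a_\tau=a_{\tau'}=a$, $b_\tau=0$ and $b_{\tau'}=1$. Let $I(p)$ be the intersection of $S_\tau(p)$ and $S_{\tau'}(p)$, and let $U(p)$ be their symmetric difference. We claim that $I(p)$ is empty for all but at most $4sK^2$ points $p$.

*A polynomial that vanishes on the difference.* Let $h=\max_p|U(p)|\le2K$, and put $\mu_j=\Lambda_\tau(Y^j)+\Lambda_{\tau'}(Y^j)$. Then $\deg\mu_j\le sj$ and $\mu_j(p)=\sum_{w\in U(p)}w^j$. Define

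$$\Phi(X,Y)=\det\begin{pmatrix}\mu_0&\mu_1&\cdots&\mu_h\\ \vdots&\vdots&&\vdots\\ \mu_{h-1}&\mu_h&\cdots&\mu_{2h-1}\\ 1&Y&\cdots&Y^h\end{pmatrix},$$

with $\Phi=1$ if $h=0$. Let $D(X)$ be its coefficient of $Y^h$. In every term of the determinant, the subscripts and the exponent of $Y$ add up to $h^2$. Hence $\operatorname{wdeg}\Phi\le sh^2\le4sK^2$.

At $X=p$, the first $h$ rows are linear combinations of the vectors $(1,w,\dots,w^h)$ with $w\in U(p)$. This leaves two cases.

- If $|U(p)|<h$, these rows are dependent, so $\Phi(p,Y)$ is the zero polynomial.
- If $|U(p)|=h$, then $D(p)$ is the square of a nonzero Vandermonde determinant. The determinant vanishes at $Y=w$ for each $w\in U(p)$, so these are exactly the roots of $\Phi(p,Y)$.

Thus $\Phi(p,\cdot)$ always vanishes on $U(p)$. Moreover, $D\ne0$, so the first case occurs for at most $4sK^2$ points.

*The intersection is empty.* Fix $0\le r<K$ and put $F=\Phi Y^r$. Then $\operatorname{wdeg}F<5sK^2<J$. In particular, $FY^J$ and $F(Y+1)^J$ have degree at most $2J$ in $Y$.

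By property 1, the polynomials $\Lambda_\tau(F(Y+1)^J)$ and $\Lambda_{\tau'}(F(Y+1)^J)$ agree at every $p$, because only $I(p)$ contributes to either sum. By property 2, their degrees are below $J+sJ<q$, so they are equal.

Since $J$ is a power of two, $Y^J+(Y+1)^J=1$. Therefore

$$\Lambda_\tau(F)=\Lambda_\tau(FY^J)+\Lambda_{\tau'}\big(F(Y+1)^J\big).$$

By property 3, the right side is divisible by $(X+a)^J$. By property 2, the left side has degree below $J$. Hence $\Lambda_\tau(F)=0$, which gives

$$\sum_{w\in I(p)}\Phi(p,w)\,w^r=0\qquad\text{for all }p\text{ and all }0\le r<K.$$

As $|I(p)|\le K$, this Vandermonde system forces $\Phi(p,w)=0$ for all $w\in I(p)$. When $|U(p)|=h$, all roots lie in $U(p)$, which is disjoint from $I(p)$. Then $I(p)$ is empty, and the claim follows.

*Reading off an assignment.* There are fewer than $s^2$ contradictory pairs, and $q>4s^3K^2$. So at some point $p$, the sets of every contradictory pair are disjoint. By (T1), there is some $w\in S_0(p)$. By (T2), every clause has an occurrence $\tau$ with $w\in S_\tau(p)$. No two of these literals contradict each other, so they can all be made true. ∎

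*Proof of Lemma 2.* The unknown $x_1$ stands for the constant 1. For every table $S$ and all $p,w\in\mathbb F$, introduce an integer unknown $x_{S,p,w}$. We let $w\in S(p)$ exactly if this unknown is odd.

Conditions (T1) and (T2) are parity equations. For fixed $\tau$ and $j$, condition (T3) says that a vector of $\mathbb F^q$ lies in a fixed subspace. This vector depends $\mathbb F_2$-linearly on the $q^2$ incidence bits of $S_\tau$. Gaussian elimination turns the condition into at most $q\log_2q$ parity equations. Altogether, the parity equations have $\mathcal O(sJq^3\log q)=\tilde{\mathcal O}(g^{16})$ terms.

Replace each parity equation $\xi_1+\dots+\xi_k\equiv0\pmod2$ by the following equations in new unknowns:

$$r_0=0,\quad r_k=0,\quad r_t=r_{t-1}+\xi_t-c_t-c'_t,\quad c_t=c'_t\qquad(1\le t\le k).$$

Every integer solution satisfies the parity equation. Conversely, bits $\xi_t$ with even sum extend to a solution in $\{0,1\}$.

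Next, let $H$ be a $q\times q$ Hadamard matrix, so that its entries are $\pm1$ and $H^{\mathsf T}H=qI$. Consider each block $\xi=(x_{S,p,w})_{w\in\mathbb F}$ and each row of $H$. Introduce unknowns for the partial sums of their inner product, linked by equations with at most three terms. This adds $\mathcal O(sq^3)$ unknowns and equations, and completes the matrix $A$.

For (a), take the tables from Lemma 7 and their incidence bits. Each block has at most one nonzero entry, so all partial sums lie in $\{-1,0,1\}$.

For (b), the tables defined by $x$ satisfy (T1)–(T3). The entries of $H\xi$ are among the unknowns, so each block satisfies

$$\|\xi\|_2^2=\|H\xi\|_2^2/q\le g^2=K.$$

Thus all sets have size at most $K$, and Lemma 7 applies. ∎

### 6.2 Details on Step 2: A Planar Network

*Proof of Lemma 4.* Let $A$ have $m$ rows and $m'$ columns. The nodes of $\Gamma$ form a grid with rows $0,\dots,2m+1$, numbered downward, and columns $1,\dots,2m'$. There are two kinds of edges.

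- Each unknown $x_j$ has a directed *loop*. It runs down column $2j-1$ and up column $2j$, and is closed by one horizontal edge in each of the rows $0$ and $2m+1$. Its edges are blue, with the following exceptions. If $A_{ij}=1$, its edge between rows $2i-1$ and $2i$ in column $2j-1$ is mixed. If $A_{ij}=-1$, the corresponding edge in column $2j$ is mixed.
- All horizontal edges of rows $1,\dots,2m$ are present, red, and oriented to the right.

The edge $e_0$ is the top edge of the loop of $x_1$. The network $\Gamma-e_0$ is connected, because row 1 meets every column.

Consider a solution $y$. The loops are node-disjoint, and only their edges have a nonzero second coordinate. By (1), $y$ has a constant value $x_j$ on loop $j$, and $x_1=1$.

Now add the first coordinates of (1) over the nodes of row $2i-1$. The red edges cancel, and the mixed edges leave $\sum_jA_{ij}x_j=0$. A solution of size at most $g$ therefore implies satisfiability, by Lemma 2(b).

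Conversely, take $x$ from Lemma 2(a) and put $x_j$ on loop $j$. In rows $2i-1$ and $2i$, equation (1) then determines the red values from left to right. Up to sign, they are prefix sums of $\sum_jA_{ij}x_j$. This sum is zero, so (1) also holds at the last node. It has at most five nonzero terms, each $\pm1$, so all prefix sums have absolute value at most 2. ∎

### 6.3 Details on Step 3: Rooms and Corridors

*Proof of Theorem 1.* Take $\Gamma$ from Lemma 4. Replace each node by a $5\times5$ *room* with 12 red and 13 blue robots. Replace each edge by a straight *corridor* of width one and length $12g$, attached to the middle cells of the two facing sides. Number the cells of each corridor as *slots* $1,\dots,12g$ in the direction of its edge.

Fill red and blue corridors with robots of their color, and mixed corridors with alternating colors. There is one exception: in corridor $e_0$, slot $3g$ holds a red *marker*. The target image equals the start image, except that the red cell of $e_0$ is slot $3g+1$.

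*The instance is feasible.* Extend a cycle of $\Gamma$ through $e_0$ to a cycle of cells. Rotate it until the robots from slots $3g$ and $3g+1$ lie in one room. Exchange them by (F1), and rotate back.

*A solution of size at most 2 gives a schedule of constant makespan.* Let $\delta_e=y_e$ for red and blue edges, and $\delta_e=2y_e$ for mixed edges. Adding the two coordinates of (1) shows that $\delta$ is a circulation, with $|\delta_e|\le4$.

Replace each edge by $|\delta_e|$ parallel arcs, directed according to the sign of $\delta_e$. Every node has equal in- and out-degree, at most 8. By (F2), the arcs split into eight families of node-disjoint cycles, and no cycle uses a corridor twice.

Process the families one after another. In each room on a cycle, use (F1) to place a robot at the entrance of the outgoing corridor. Choose its color to continue the pattern of that corridor, which is blue in the case of $e_0$. Both colors are always available, since at most eight robots ever leave the room. Then connect the corridors by paths across the rooms, and rotate all resulting cycles by one position.

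In the end, each corridor has been shifted by $\delta_e$ and shows its target image. The numbers of red and blue robots that it has taken in at one end and released at the other are given by $|y_e|u_e$. By (1), every room has its original color counts. One more application of (F1) finishes the schedule, whose makespan is at most an absolute constant $M_0$.

*A schedule of makespan at most $g$ gives a solution of size at most $g$.* We use only two properties: every robot stays within $g$ slots of its start, and robots cannot pass each other in a corridor.

Call the robots that start in slots $g+1,\dots,11g$ the *core* of their corridor. They never leave it, they keep their order, and no other robot gets between them. All slots are occupied at the end, so the core is shifted by a common amount $\delta_e$ with $|\delta_e|\le g$.

In a mixed corridor, $\delta_e$ must be even, and we put $y_e=\delta_e/2$. In the other corridors, put $y_e=\delta_e$. The marker belongs to the core of $e_0$ and must end in the only red slot, so $y_{e_0}=1$.

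Cut every corridor between slots $6g$ and $6g+1$. This leaves one piece per room, and each piece has the same color counts in both images. Only core robots can reach a cut. Those that end on the other side of the cut in $e$ are $|\delta_e|$ consecutive robots next to it, and the marker is not among them. The net numbers of red and blue robots crossing this cut are thus given by $y_eu_e$. Conservation of both colors in every piece is exactly (1).

*The gap.* The polyomino has $n=\tilde{\mathcal O}(g^{33})$ cells. Choose $g=s^\kappa$ for a sufficiently large constant $\kappa$. Then $n\le g^{34}$, and the reduction takes polynomial time. If $\varphi$ is satisfiable, $\mathrm{OPT}\le M_0$. Otherwise, $\mathrm{OPT}>g\ge n^{1/34}$. ∎

## 7 Details for Labeled Permutation by Swaps

Let $M\ge1$ be an integer and $L=10M$. Take $\Gamma$ from Lemma 4 with $g=2M^2$. We first build a graph $G$ of bounded degree, and then lay it out in the two-layer grid.

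### 7.1 Rings and Tubes

For each node $v$ of $\Gamma$, the graph $G$ has two *rings*. These are cycles $R_v[0],\dots,R_v[L-1]$ and $B_v[0],\dots,B_v[L-1]$, joined by the *link* edge $R_v[0]B_v[0]$. Let $\alpha_v$ and $\beta_v$ be the permutations that advance $R_v$ and $B_v$ by one position.

Each type has a cyclic list of vertices at $v$. The red list is $R_v$, and the blue list is $B_v$. The mixed list is $R_v$ followed by $B_v$, and has length $2L$.

For each edge $e=(v,v')\ne e_0$, add a *tube* with *layers* $T_0,\dots,T_L$. Here $T_0$ and $T_L$ are the lists of type $u_e$ at $v$ and $v'$. The other layers are cyclic lists of new vertices, of the same length. For $0\le t<L$ and every index $i$, add the edges

$$T_t[i]\,T_{t+1}[i]\qquad\text{and}\qquad T_{t+1}[i]\,T_t[i+1].$$

The graph $G$ is connected and has maximum degree at most 11. For every edge $e=(v,v')$ of $\Gamma$ with $u_e=(a,b)$, define

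$$\sigma_e=\alpha_v^{a}\,\beta_v^{b}\,\alpha_{v'}^{-a}\,\beta_{v'}^{-b}.$$

The target permutation is $\pi=\sigma_{e_0}^{-1}$. It merely rotates two rings by one position, which would take a single step if rotations were allowed.

**Lemma 8.** *If $\Gamma$ has a solution of size at most $2$, then $\pi$ can be routed on $G$ in at most 48 rounds.*

*Proof.* Swap $T_t[i]$ with $T_{t+1}[i]$ for all $i$, and then $T_{t+1}[i]$ with $T_t[i+1]$ for all $i$. These two rounds advance layer $t$ by one position and move layer $t+1$ back by one. Do this for all even $t$ in parallel, and then for all odd $t$. After four rounds, $T_0$ has advanced, $T_L$ has moved back, and all other layers are restored.

For red and blue edges, this realizes $\sigma_e$. For a mixed edge, also swap along the link at $v'$ beforehand and along the link at $v$ afterward. This works because advancing the mixed list and then swapping along the link equals $\alpha_v\beta_v$. Hence $\sigma_e$ and, by reversal, $\sigma_e^{-1}$ take at most six rounds within the tube and its end rings.

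The permutations $\sigma_e$ commute, and (1) gives $\prod_e\sigma_e^{y_e}=\mathrm{id}$. Therefore $\prod_{e\ne e_0}\sigma_e^{y_e}=\pi$. The edges of the grid graph $\Gamma$ split into four matchings, and the edges of one matching can be processed in parallel. This takes at most $4\cdot2\cdot6$ rounds. ∎

### 7.2 A Lower Bound from Winding Numbers

Call a family of walks in $G$ an *$M$-routing* if the following hold.

- Every walk has at most $M$ edges.
- Every edge is traversed equally often in both directions, and at most $M$ times in each.
- For each vertex $x$ moved by $\pi$, one walk leads from $x$ to $\pi(x)$. All other walks are closed.

**Lemma 9.** *If an $M$-routing exists, then $\Gamma$ has a solution of size at most $2M^2$.*

*Proof.* We first give each oriented edge of $G$ a weight $\omega\in\mathbb Z^2$, which changes sign when the edge is reversed.

- Forward edges of the rings $R_v$ have weight $(1,0)$. Forward edges of the rings $B_v$ have weight $(0,1)$.
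- Links and the edges $T_t[i]T_{t+1}[i]$ have weight zero.
- The edge from $T_{t+1}[i]$ to $T_t[i+1]$ has weight $(1,0)$ if $T_0[i]$ lies on a ring $R_v$, and weight $(0,1)$ otherwise.

Define a map $\theta$ into $(\mathbb Z/L)^2$ by $\theta(R_v[i])=(i,0)$, $\theta(B_v[i])=(0,i)$ and $\theta(T_t[i])=\theta(T_0[i])$. Along each edge, $\theta$ changes by $\omega$ modulo $L$. The weight of a closed walk therefore lies in $L\mathbb Z^2$. In particular, a closed walk with fewer than $L$ edges has weight zero.

Close each open walk of the routing by the ring edge from $\pi(x)$ to $x$. Every walk is now closed, has weight zero, and stays within distance $M$ of its start. We regard the walks as integer circulations on $G$ and extend $\omega$ linearly.

Write $e_0=(v_0,v_0')$. The original traversals cancel on each edge, so only the closing edges remain in the sum of all walks. This sum is $Z_{v_0}+Z_{v_0'}$, where $Z_{v_0}$ runs once forward around $B_{v_0}$, and $Z_{v_0'}$ runs once backward around $B_{v_0'}$. Put $Z_v=0$ for all other nodes.

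Partition the vertices into *regions*, one per node of $\Gamma$. The region of $v$ contains its rings, layers $1,\dots,5M$ of its outgoing tubes, and layers $5M+1,\dots,L-1$ of its incoming tubes. Let $c_v$ be the sum of the walks that start in this region, so that $\omega(c_v)=0$.

The *zone* of a tube is the subgraph induced by its layers $4M,\dots,6M$. An edge outside all zones lies within one region, and only walks from that region can use it. An edge in the zone of $e=(v,v')$ is used only by walks from the regions of $v$ and $v'$, so $c_v=-c_{v'}$ on it. Let $z_e$ be the restriction of $c_v$ to this zone. Then, for every node $v$,

$$c_v=Z_v+\sum_{e\ne e_0\text{ leaving }v}z_e-\sum_{e\ne e_0\text{ entering }v}z_e. \tag{2}$$

The terms on the right have vertex-disjoint supports, and $c_v$ is a circulation. Hence each $z_e$ is a circulation.

Consider the net flow of $z_e$ from the vertices of index $i$ to those of index $i+1$. By conservation, it is the same integer $y_e$ for all $i$. Summing over $i$ gives $\omega(z_e)=Ly_eu_e$. For fixed $i$, this flow uses $2M$ edges, each carrying at most $M$ in absolute value. Thus $|y_e|\le2M^2$.

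Finally, put $y_{e_0}=1$, and note that $\omega(Z_{v_0})=Lu_{e_0}$ and $\omega(Z_{v_0'})=-Lu_{e_0}$. Applying $\omega$ to (2) and dividing by $L$ gives (1). ∎

### 7.3 Layout in the Two-Layer Grid

**Lemma 10.** *We can compute a subgraph $G'$ of $\mathbb Z^2\times\{0,1\}$ with maximum degree three, partitioned into connected sets $V_x$ of size $\mathcal O(1)$, one for each vertex $x$ of $G$. There is exactly one edge between $V_x$ and $V_{x'}$ if $xx'$ is an edge of $G$, and none otherwise.*

*Proof.* We first map the vertices of $G$ to $\mathbb Z^2$. Identify the nodes of $\Gamma$ with their grid points. The rings of $v$ get the base point $Lv$. Layer $t$ of the tube of $(v,v')$ gets the base point $Lv+t(v'-v)$. For a vertex $x$ of index $i$, let $\eta$ be the distance from $i$ to the nearest multiple of $L$, and let $\psi(x)$ be its base point plus $(\eta,\eta)$.

Adjacent vertices have images at $\ell_\infty$-distance at most 2. Tubes run horizontally or vertically, so within one tube the image determines $t$ and $\eta$. Since $\eta\le L/2$, each point is covered by $\mathcal O(1)$ tubes and rings. Hence each point has $\mathcal O(1)$ preimages. For an edge $f$ of $G$, let $\psi(f)$ be the image of one of its ends.

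For a suitable constant $k$, greedily assign numbers $\chi\in\{0,\dots,k-1\}$ to the vertices and edges of $G$. Objects whose images are within distance 20 receive different numbers. Now draw $G'$ as follows.

- A vertex $x$ becomes a horizontal path in the lower layer. It has second coordinate $k\psi_2(x)+\chi(x)$, and its first coordinate ranges from $k(\psi_1(x)-2)$ to $k(\psi_1(x)+3)-1$.
- An edge $f=xx'$ becomes a vertical path in the upper layer, with first coordinate $k\psi_1(f)+\chi(f)$. It runs between the paths of $x$ and $x'$, and each of its ends is joined to the vertex below it.

Two paths on the same grid line have the same number $\chi$, so they are far apart and disjoint. Different edges at $x$ attach at different points, so all degrees are at most three. Let $V_x$ consist of the horizontal path of $x$, and add each vertical path to the set of one of its two ends. ∎

*Proof of Theorem 5.* Choose a representative in each set $V_x$. On $G'$, let the target permutation act as $\pi$ on the representatives and fix all other vertices. Every robot is then at distance $\mathcal O(1)$ from its target.

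A swap along an edge $xx'$ of $G$ can be simulated by $\mathcal O(1)$ swaps inside $V_x\cup V_{x'}$ that restore all other robots. For a matching, these sets are disjoint. If $\varphi$ is satisfiable, Lemmas 4 and 8 therefore give $\mathrm{OPT}\le M_1$ for an absolute constant $M_1$.

Conversely, take a schedule of at most $M$ rounds on $G'$ and contract the sets $V_x$. Each swap traverses its edge once in each direction, so the trajectories form an $M$-routing. By Lemmas 9 and 4, $\varphi$ is satisfiable.

The graph $G'$ has $n=\tilde{\mathcal O}(g^{32}L^2)=\tilde{\mathcal O}(M^{66})$ vertices. For $M=s^\kappa$ with a sufficiently large constant $\kappa$, we have $n\le M^{67}$. Unsatisfiable formulas thus yield $\mathrm{OPT}>M\ge n^{1/67}$. ∎

## 8 Details for Continuous Motion

*Proof of Theorem 6.* Scale the polyomino of Section 6.3 by a factor of 4, and narrow each corridor to width 3 around its axis. The start and target positions are the cell centers, with the same colors as before.

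A grid step can be performed in time 4 by simultaneous straight motions. The centers stay at distance at least $2\sqrt2$ from each other and at least $3/2$ from the boundary. So the instance is feasible, and satisfiable formulas yield makespan at most $4M_0$.

In a motion of duration at most $g$, every disk stays within $g$ slots of its start. Two disks in a corridor cannot have the same coordinate along it, since their centers would be at distance at most 1. These are the two properties used in Section 6.3. The same argument gives a solution of size at most $g$, so $\varphi$ is satisfiable. ∎

## 9 Conclusion

We have shown that in domains with obstacles, the approximability of the makespan can drop from a constant to a polynomial factor. In both models, the cause is a pair of conserved integer quantities that the geometry couples to each other.

The main remaining question concerns labeled robots in the model of [1], where long cycles may rotate. Neither reduction applies there. Labels determine the shift of every long corridor, and rotations supply the net flux that swaps cannot create.

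A second set of questions concerns topology. Theorem 1 uses holes and single-lane corridors, and Theorem 5 uses crossings. Does routing via matchings admit a constant-factor approximation on planar graphs? Does colored motion planning admit one in simple polyominoes?

Finally, we have not optimized the exponents $1/34$ and $1/67$, and the correct exponents remain open.

## References

[1] E. D. Demaine, S. P. Fekete, P. Keldenich, H. Meijer, C. Scheffer. Coordinated motion planning: Reconfiguring a swarm of labeled robots with bounded stretch. arXiv:1801.01689; *SIAM J. Comput.* 48(6), 2019. Numbering follows the January 2018 arXiv version.

[2] J. Yu. Constant-factor time-optimal multi-robot routing on high-dimensional grids. arXiv:1801.10465, 2018.

[3] S. P. Fekete, R. Kosfeld, P. Kramer, J. Neutzner, C. Rieck, C. Scheffer. Coordinated motion planning: Multi-agent path finding in a densely packed, bounded domain. *ISAAC*, 2024.

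[4] L. McManamon, J. Yu. Makespan bounds for synchronous pebble motion on graphs. arXiv:2611.05839, 2026.

[5] J. Yu, S. M. LaValle. Multi-agent path planning and network flow. *WAFR*, 2012.

[6] J. Banfi, N. Basilico, F. Amigoni. Intractability of time-optimal multirobot path planning on 2D grid graphs with holes. *IEEE Robot. Autom. Lett.* 2(4), 2017.

[7] T. Geft. Hardness of multi-agent path finding on trees: A unified approach. arXiv:2606.06686, 2026.

[8] H. Ma, C. Tovey, G. Sharon, T. K. S. Kumar, S. Koenig. Multi-agent path finding with payload transfers and the package-exchange robot-routing problem. *AAAI*, 2016.

[9] X. Tan, A. Grastien. Inapproximability of optimal multi-agent pathfinding problems. *AAAI*, 2025.

[10] N. Alon, F. R. K. Chung, R. L. Graham. Routing permutations on graphs via matchings. *SIAM J. Discrete Math.* 7(3), 1994.

[11] I. Banerjee, D. Richards. New results on routing via matchings on graphs. *FCT*, 2017.

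[12] J. Kawahara, T. Saitoh, R. Yoshinaka. The time complexity of permutation routing via matching, token swapping and a variant. *J. Graph Algorithms Appl.* 23(1), 2019.

[13] O. Aichholzer et al. Hardness of token swapping on trees. *ESA*, 2022.

[14] I. Bansal, O. Günlük, R. Shapley. Parallel token swapping for qubit routing. Preprint, 2024.

[15] T. Miltzow, L. Narins, Y. Okamoto, G. Rote, A. Thomas, T. Uno. Approximation and hardness of token swapping. *ESA*, 2016.

[16] I. Dinur. Approximating SVP$_\infty$ to within almost-polynomial factors is NP-hard. *Theoret. Comput. Sci.* 285(1), 2002.

[17] OpenAI. Manuscript on polynomial-factor hardness of the closest vector problem, 2026. Cited from memory; none of its statements is used here.

[18] A. Itai. Two-commodity flow. *J. ACM* 25(4), 1978.

[19] M. Freedman, M. B. Hastings. Classification of quantum cellular automata. *Commun. Math. Phys.* 376, 2020.
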